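\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\nn}{\mathbf n}
\newcommand{\hh}{\mathsf h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conforming schemes for fourth order curl equations]{Conforming schemes of low degree for fourth order curl equations on general tetrahedral grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conforming schemes are studied for fourth order curl equations on tetrahedral grids that are not split into macroelements. The trial functions are the edge element functions whose curl is continuous and of degree $k$, so the accuracy is that of continuous, exactly divergence-free fields of degree $k$. Optimal accuracy has been available for $k\ge6$, and for $k=4,5$ on Freudenthal grids. We prove it for $k=5$ on every shape-regular grid that satisfies a mild condition at the boundary. The constants are not affected by singular or nearly singular edges and vertices. On the uniform refinements of an arbitrary grid we find the exact threshold: the Scott--Vogelius pair is inf-sup stable for $k\ge4$, while cubic fields lose an order of accuracy. We also decompose the divergence-free space stably over vertex patches. This proves the second conjecture of Farrell, Mitchell and Scott and gives a uniformly convergent multigrid method.
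\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the conforming discretization of the problems
\[
\textbf{(A)}\quad (\nabla\times)^4u=f,\quad \dv u=0\quad\text{in }\Omega,
\qquad\qquad
\textbf{(B)}\quad (\nabla\times)^4u+u=f\quad\text{in }\Omega,
\]
each with the boundary conditions $u\times\nn=(\nabla\times u)\times\nn=0$. Here $\Omega\subset\mathbb R^3$ is a polyhedron, and $\dv f=0$ in (A). The operator occurs in magnetohydrodynamics \cite{ZHX} and in the electromagnetic interior transmission problem \cite{CaHa}.

The first discretizations were nonconforming \cite{ZHX}, discontinuous \cite{HHSX} or mixed \cite{Sun}. Shuo Zhang \cite{Zh} used the fact that $\nabla\times u\in H^1_0(\Omega)^3$ to reduce both problems to systems of Maxwell and Stokes type. His reasons were that no conforming elements other than $H^2$ elements were known, and that multilevel methods call for nested spaces of low degree. There is an obvious space that is conforming and nested: the edge element functions of degree $k+1$ with continuous curl. Their curls form the space $Z_h^k$ of continuous, exactly divergence-free fields of degree $k$, in which the Scott--Vogelius method \cite{SV} also seeks its velocity. The basic questions are how small $k$ may be, and whether $Z_h^k$ can be decomposed locally.

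In two dimensions, quartic fields suffice \cite{SV}. In three dimensions, the polynomial elements of Neilan \cite{Ne}, Zhang and Zhang \cite{ZZ}, and Chen and Huang \cite{CH} need $k\ge6$. This is the degree of the bubble $(\lambda_1\lambda_2\lambda_3)^2$ that controls the flux through a face. Lower degrees have been reached by splitting the tetrahedra \cite{FGN,HZZ} or by giving up conformity \cite{Hu}. Without splitting, the work has concentrated on the Freudenthal grid of a cube, where Shangyou Zhang \cite{SZh} proved inf-sup stability for $k\ge6$. Farrell, Mitchell and Scott \cite{FMS} made two conjectures for that grid: that stability holds for $k\ge4$, and that $Z_h^k$ has a stable decomposition over vertex patches for $k\ge5$. They also left open the existence of a local basis on general grids. The first conjecture was recently proved by Ding, Ming, Yu and Zhu \cite{DMYZ} and by Liang and Liu \cite{LL}. We know of no proof of the second, and of no optimal result below degree six on general unsplit grids.

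We obtain the following results.
\begin{enumerate}
\item \emph{Degree five suffices on general grids} (Theorem \ref{thm:five}). The space $Z_h^5$ has optimal approximation order on every shape-regular grid, under a mild condition at the boundary. Nothing is assumed about singular or nearly singular edges and vertices.
\item \emph{Degree four is the threshold under uniform refinement} (Theorems \ref{thm:four} and \ref{thm:three}). For an arbitrary initial grid, the Scott--Vogelius pair is uniformly stable for $k\ge4$, and $Z_h^3$ does not have optimal order. The Freudenthal grid is the special case in which the initial grid is a cube cut into six tetrahedra.
\item \emph{The space $Z_h^k$ decomposes stably over vertex patches} (Theorems \ref{thm:patch} and \ref{thm:mg}). This holds for $k\ge6$ on every grid, and for $k=5$ on a class that contains the Freudenthal grids. It gives a uniformly convergent V-cycle.
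\end{enumerate}

The main difficulty lies in (1). Quintic fields have no suitable face bubble in general, and the fluxes through different faces are coupled. We show that an obstruction to prescribing them would produce a triangulated region of a sphere that violates Euler's formula. The argument is carried out on limits of grids, which is why the constants depend only on shape regularity.

Several tools are borrowed. The Bernstein form is standard \cite{LS}. Correcting the divergence successively at vertices, edges and cells, and the role of alternating sums, go back to \cite{SV,SZh,Ne}; edge corrections are also central in \cite{DMYZ,LL}. Cotangent weights like ours appear in the planar cubic analysis of Guzm\'an and Scott \cite{GS}. The compactness argument is in the tradition of Stenberg \cite{St}, and the cubic counterexample is modelled on that of de Boor and H\"ollig \cite{BH}.

The paper is organized as follows. Section \ref{sec:pre} presents the schemes and some preliminary lemmas. General grids are treated in Section \ref{sec:five}, uniformly refined grids in Section \ref{sec:four}, and the decompositions in Section \ref{sec:mg}. Section \ref{sec:con} contains concluding remarks.

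\section{Model problems: conforming formulations}\label{sec:pre}

\subsection{Preliminaries: Sobolev spaces and finite elements}

Let $\Omega$ be a bounded, simply connected Lipschitz polyhedron with connected boundary. The norm and seminorm of $H^s$ are $\|\cdot\|_s$ and $|\cdot|_s$. Put
\begin{gather*}
X=\{u\in H_0(\curl,\Omega):\nabla\times u\in H^1_0(\Omega)^3\},\\
Z=\{v\in H^1_0(\Omega)^3:\dv v=0\}.
\end{gather*}
Let $\mathcal G_h$ be a conforming, shape-regular tetrahedral grid. The union of the tetrahedra containing a vertex $z$ is $\omega_z$, and $h_z$ is its diameter. The diameter of an edge, face or tetrahedron $S$ is $h_S$. We put $\hh|_T=h_T$ and $h=\max h_T$. A simplex is \emph{interior} if it is not contained in $\partial\Omega$. Each face $F$ carries a unit normal $\nn_F$, and the \emph{flux} of $v$ through $F$ is $\phi_F(v)=\int_Fv\cdot\nn_F$. Constants hidden in $\lesssim$ may depend on $\Omega$, the degree, the Sobolev indices and the shape regularity.

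Let $\mathcal L_h^k\subset H^1_0(\Omega)$ be the Lagrange space of degree $k$. Let $\mathcal N_h\subset H_0(\curl,\Omega)$ be the N\'ed\'elec space of the first family of degree $k+1$. Define
\[
V_h^k=(\mathcal L_h^k)^3,\qquad Z_h^k=V_h^k\cap Z,\qquad X_h^k=\mathcal N_h\cap X .
\]
The exactness of the N\'ed\'elec sequence and its $L^2$-bounded commuting projections \cite{AFW,CW} give the following fact.

\smallskip
\noindent\textbf{(N)} The curl-free functions in $\mathcal N_h$ form $\nabla\mathcal L_h^{k+1}$. Every divergence-free $v\in H_0(\dv,\Omega)$ that is piecewise of degree $k$ equals $\nabla\times u_h$ for some $u_h\in\mathcal N_h$ with
\[
\|u_h\|_0\lesssim\|v\|_*:=\min\{\|u\|_0:u\in H_0(\curl,\Omega),\ \nabla\times u=v\}\lesssim\|v\|_0 .
\]
In particular, $\nabla\times X_h^k=Z_h^k$.

\subsection{The conforming schemes}

Write $a(u,v)=(\nabla\nabla\times u,\nabla\nabla\times v)$. As in \cite{Zh}, the solution $u\in X$ of (A) satisfies $\dv u=0$ and $a(u,v)=(f,v)$ for all $v\in X$. The solution of (B) satisfies $a(u,v)+(u,v)=(f,v)$. The discrete solution $u_h$ is obtained by replacing $X$ with $X_h^k$ and, in (A), by requiring $u_h\perp\nabla\mathcal L_h^{k+1}$ in place of $\dv u=0$. Both discrete problems are uniquely solvable by (N).

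\begin{lemma}\label{lem:cea}
For both problems,
\[
\|u-u_h\|_0+\|\nabla\times(u-u_h)\|_1\lesssim
\inf_{w\in\mathcal N_h}\|u-w\|_{\curl}+\inf_{v\in Z_h^k}\|\nabla\times u-v\|_1 .
\]
\end{lemma}

\begin{proof}
Given $w$ and $v$, (N) provides $w'\in\mathcal N_h$ with $\nabla\times(w+w')=v$ and $\|w'\|_0\lesssim\|v-\nabla\times w\|_0$. Then $w+w'\in X_h^k$, and C\'ea's lemma settles (B). In (A), $\nabla\times u_h$ is the Ritz projection of $\nabla\times u$ onto $Z_h^k$. Take $v=\nabla\times u_h$. Then $u_h-w-w'$ is a discrete gradient, hence orthogonal to $u-u_h$, and so $\|u-u_h\|_0\le\|u-w-w'\|_0$.
\end{proof}

No basis of $X_h^k$ is needed to compute $u_h$. It is produced by the mixed schemes of \cite{Zh} with the spaces $\mathcal L_h^{k+1}$, $\mathcal N_h$, $V_h^k$ and $\dv V_h^k$. Our task is to bound the last infimum in Lemma \ref{lem:cea}. The same bounds apply to the Scott--Vogelius velocity for the Stokes problem, which is also a Ritz projection onto $Z_h^k$.

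\subsection{The divergence in Bernstein form}

Let $\lambda_y$ be the hat function of the vertex $y$. An \emph{index} $\beta$ assigns integers $\beta_y\ge0$ to the vertices of a tetrahedron, and zero to all other vertices. Its \emph{carrier} is the simplex spanned by the vertices with $\beta_y>0$. We write $\beta\pm y$ for the index whose entry at $y$ is changed by $\pm1$. With $B_\beta=\frac{|\beta|!}{\beta!}\prod_y\lambda_y^{\beta_y}$, the fields in $V_h^k$ are the sums $v=\sum_{|\beta|=k}v_\beta B_\beta$ in which $v_\beta=0$ for carriers in $\partial\Omega$. On a tetrahedron $T$,
\begin{equation}\label{eq:div}
\dv v=k\sum_{|\alpha|=k-1}d_{T,\alpha}B_\alpha,\qquad
d_{T,\alpha}=\sum_{y\in T}v_{\alpha+y}\cdot\nabla\lambda_y|_T .
\end{equation}
We call $d_{T,\alpha}$ an \emph{edge coefficient} if the carrier of $\alpha$ is a vertex or an edge. Let $W_h^k\subset V_h^k$ consist of the fields whose edge coefficients vanish. Equivalently, $\dv v|_T$ vanishes on the edges of every $T$. Thus $W_h^k\subset W_h^{k+1}$.

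The first lemma is known; see \cite{SZh,Ne}.

\begin{lemma}\label{lem:cell}
Let $k\ge4$. If $q\in P_{k-1}(T)$ has mean zero and vanishes on the edges of $T$, then $q=\dv S_Tq$ with $S_Tq\in P_k(T)^3\cap H^1_0(T)^3$. The map $S_T$ is linear and $|S_Tq|_1\lesssim\|q\|_0$.
\end{lemma}

\begin{proof}
The divergences of such fields lie in the span of those $B_\alpha$ for which $\alpha$ has at least three positive entries. Let $(m_\alpha)$ be a functional on this span that annihilates them. By \eqref{eq:div}, $\sum_ym_{\beta-y}\nabla\lambda_y=0$ whenever $\beta$ has four positive entries, so the four numbers $m_{\beta-y}$ are equal. Any two such $\beta$ are connected by moves $\beta\mapsto\beta-y+y'$. Hence $m$ is constant, that is, a multiple of the integral. The bound follows by scaling.
\end{proof}

Now fix an edge $e=[a,b]$. List the tetrahedra around it as $T_i=[a,b,x_{i-1},x_i]$, $1\le i\le n$, where $x_0=x_n$ if $e$ is interior. Let $\theta_i$ be the dihedral angle of $T_i$ at $e$, and let $F_i=[a,b,x_i]$. For $d\in\mathbb R^n$, for the interior faces $F_i$, and for $y\in\{a,b\}$, put
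\begin{gather*}
\sigma_e(d)=\sum_i(-1)^id_i,\qquad
\hat g_{e,F_i}=(-1)^i\bigl(\nabla\lambda_{x_i}|_{T_i}-\nabla\lambda_{x_i}|_{T_{i+1}}\bigr),\\
\hat H_{e,y}=-\sum_i(-1)^i\nabla\lambda_y|_{T_i}.
\end{gather*}
There are two exceptions. If $e$ is interior and $n$ is odd, all three quantities are defined to be zero. If $e\subset\partial\Omega$, we put $\hat H_{e,y}=0$.

Outside the odd case, let $\nn_i$ be the unit normal of $F_i$ that points out of $T_i$, and let $\varrho_i$ be the distance from $x_i$ to the line of $e$. Then
\begin{equation}\label{eq:cot}
\hat g_{e,F_i}=(-1)^i\varrho_i^{-1}(\cot\theta_i+\cot\theta_{i+1})\,\nn_i ,
\end{equation}
which vanishes exactly when $\theta_i+\theta_{i+1}=\pi$. For affine $\ell$ we have $\sum_{y\in T}\ell(y)\nabla\lambda_y|_T=\nabla\ell$. Taking the alternating sum around an interior edge gives
\begin{equation}\label{eq:aff}
\sum_i\hat g_{e,F_i}\,\ell(x_i)=\hat H_{e,a}\,\ell(a)+\hat H_{e,b}\,\ell(b).
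\end{equation}
Hence $|\hat H_{e,y}|\lesssim|\hat g_e|\lesssim h_e^{-1}$, where $|\hat g_e|^2=\sum_F|\hat g_{e,F}|^2$. For every edge $e$ and every $\alpha$ with carrier $e$, \eqref{eq:div} gives
\begin{equation}\label{eq:alt}
\sigma_e\bigl((d_{T_i,\alpha})_i\bigr)=\sum_i\hat g_{e,F_i}\cdot v_{\alpha+x_i}-\hat H_{e,a}\cdot v_{\alpha+a}-\hat H_{e,b}\cdot v_{\alpha+b}.
\end{equation}
We call such an $\alpha$ \emph{inner} if $\alpha_a,\alpha_b\ge2$. In that case the coefficients $v_{\alpha+x_i}$ enter no edge coefficient with another index.

\begin{lemma}\label{lem:edge}
Let $k\ge4$, and let $\alpha$ have carrier $e$ and $|\alpha|=k-1$.
\begin{enumerate}
\item[(i)] Let $\sigma_e(d)=0$. There is a $v\in V_h^k$ whose only nonzero coefficients are the $v_{\alpha+x_i}$, of size $\lesssim h_e|d|$, such that $d_{T_i,\alpha}=d_i$ and all other edge coefficients and all fluxes vanish.
\item[(ii)] Let $\alpha$ be inner. Given $v_{\alpha+a}$ and $v_{\alpha+b}$, one can choose the $v_{\alpha+x_i}$, of size $\lesssim|v_{\alpha+a}|+|v_{\alpha+b}|$, so that all $d_{T_i,\alpha}$ vanish.
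\end{enumerate}
\end{lemma}

\begin{proof}
(i) Name the ends so that $\alpha_a\ge2$. Take $v_{\alpha+x_i}=r_i(x_i-a)$, with $r_i=0$ on boundary faces. These vectors are tangent to $F_i$, and $d_{T_i,\alpha}=r_{i-1}+r_i$. The system $r_{i-1}+r_i=d_i$ is always solvable on an odd cycle. On an even cycle or a path it is solvable when the alternating sum vanishes. The only other edge index that can be affected is $\alpha+x_i-b$, and $(x_i-a)\cdot\nabla\lambda_b=0$.

(ii) On a boundary edge the data vanish, and we take zero. On an interior edge, take the values at the $x_i$ of a divergence-free affine field that has the given values at $a$ and $b$.
\end{proof}

The next lemma describes the weights at edges with four tetrahedra.

\begin{lemma}\label{lem:4}
Let $e$ be interior with $n=4$. Let $g_i$ be vectors normal to $F_i$, not all zero, such that
$\sum_ig_i\ell(x_i)=H_a\ell(a)+H_b\ell(b)$ for all affine $\ell$.
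\begin{enumerate}
\item[(i)] $H_a$ and $H_b$ are not both zero.
\item[(ii)] Suppose that $g_2=0$ and that $F_1,F_3$ are coplanar. Then $g_4=0$ and $g_1,g_3\ne0$. If the segment $[x_1,x_3]$ meets the line of $e$ at $a+m(b-a)$, then $H_a=(1-m)G$ and $H_b=mG$ with $G\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise each component of $(g_i)_i$ is an affine dependency of $x_1,\dots,x_4$. These points are not collinear, so their dependencies form a space of dimension at most one, and the $g_i$ are parallel. At most two of the $F_i$ lie in one plane, so at most two $g_i$ are nonzero. But two distinct points have no affine dependency.

(ii) Choosing $\ell$ to vanish on the plane of $F_1$ gives $g_4=0$. Write the intersection point as $\tau x_1+(1-\tau)x_3$, where $0<\tau<1$. Choosing $\ell$ to vanish on $e$ gives $g_1=\tau G$ and $g_3=(1-\tau)G$. The formulas for $H_a$ and $H_b$ follow.
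\end{proof}

\section{Discretizations of degree five on general grids}\label{sec:five}

A boundary edge is a \emph{ridge} if its dihedral angles do not add up to $\pi$. A vertex is a \emph{corner} if it lies on two ridges that are not collinear; corners are vertices of $\Omega$. An interior face is \emph{flat} if, at one of its edges, the dihedral angles of its two tetrahedra add up to $\pi$. We use the following condition.

\smallskip
\noindent\textbf{(M)} Every interior face that is not flat has an interior vertex which is joined by an edge to at most one corner.
\smallskip

Suppose that $2h$ is less than the distance between any two vertices of $\Omega$. Then (M) only concerns the interior faces with three boundary vertices, and it holds if there are none.

\begin{theorem}\label{thm:five}
Let $k=5$ and assume \textup{(M)}, or let $k\ge6$. For $0\le s\le k$ and $\varphi\in Z\cap H^{1+s}(\Omega)^3$ there is a $v\in Z_h^k$ with the same fluxes as $\varphi$ such that
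\[
\|\hh^{-1}(\varphi-v)\|_0^2+|\varphi-v|_1^2\lesssim\sum_zh_z^{2s}|\varphi|_{1+s,\omega_z}^2 .
\]
Consequently, for both \textup{(A)} and \textup{(B)},
\begin{equation}\label{eq:rate}
\|u-u_h\|_0+\|\nabla\times(u-u_h)\|_1\lesssim\inf_{w\in\mathcal N_h}\|u-w\|_{\curl}+h^s|\nabla\times u|_{1+s}.
\end{equation}
The constants depend on the grid only through its shape regularity.
\end{theorem}

The new case is $k=5$. The proof is given at the end of the section, and it rests on the following lemma.

\begin{lemma}\label{lem:flux}
Assume \textup{(M)}. For any numbers $\phi_F$ attached to the interior faces there is a $v\in W_h^5$ with $\phi_F(v)=\phi_F$ and $\|\hh^{-1}v\|_0^2\lesssim\sum_Fh_F^{-3}\phi_F^2$.
\end{lemma}

\subsection{Reduction to a local estimate}

If $\hat g_e\ne0$, let $g_{e,F}$ and $H_{e,y}$ be $\hat g_{e,F}$ and $\hat H_{e,y}$ divided by $|\hat g_e|$. Otherwise let them be zero. They are bounded and invariant under dilation, and they satisfy \eqref{eq:aff}.

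We look for a quintic field whose coefficients of types $(5)$ and $(4,1)$ vanish. It is described by an array $\zeta$ with the following entries.
\begin{itemize}
\item For an interior edge $e$ and an end $y$, the vector $w_{e,y}$ is the coefficient of type $(3,2)$ with the entry $3$ at $y$. On boundary edges $w_{e,y}=0$.
\item For an interior face $F$ and a vertex $y$ of $F$, the vector $c_{F,y}$ is the normal part of the coefficient of type $(3,1,1)$ with the entry $3$ at $y$.
\item For an interior face $F$ and an edge $e$ of $F$, the vector $c_{F,e}$ is the normal part of the coefficient of type $(2,2,1)$ with the entries $2$ on $e$.
\end{itemize}
We call $\zeta$ \emph{admissible} if, for every edge $e=[y,y']$ and both orders of its ends,
\begin{align}
\sum_{F\supset e}g_{e,F}\cdot c_{F,e}&=H_{e,y}\cdot w_{e,y}+H_{e,y'}\cdot w_{e,y'},\label{eq:mid}\\
\sum_{F\supset e}g_{e,F}\cdot c_{F,y}&=H_{e,y'}\cdot w_{e,y}.\label{eq:end}
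\end{align}
These equations say that \eqref{eq:alt} vanishes for $\alpha$ of types $(2,2)$ and $(3,1)$. By Lemma \ref{lem:edge}(i), tangential corrections turn an admissible array into a field $v\in W_h^5$ with $\|\hh^{-1}v\|_0\lesssim\|\zeta\|_h$. Here $\|\zeta\|_h^2$ is the sum of the squared entries, each multiplied by the local mesh size. The fluxes are $\phi_F(v)=\frac{|F|}{21}\Phi_F(\zeta)\cdot\nn_F$, where
\[
\Phi_F(\zeta)=\sum_{y\in F}c_{F,y}+\sum_{e\subset F}c_{F,e}+\sum_{y\in e\subset F}w_{e,y}.
\]

We argue by duality. Let $j=(j_F)$ be vectors normal to the interior faces, and put $\langle j,\zeta\rangle=\sum_Fj_F\cdot\Phi_F(\zeta)$. Let $\mathcal V_z$ be the set of vertices of $\omega_z$, and let $\mathcal F_z$ be the set of interior faces that meet $\mathcal V_z$. Let $\mathcal A_z$ consist of the admissible arrays whose only nonzero entries are $w_{e,y}$, $c_{F,y}$ with $y\in\mathcal V_z$ and $c_{F,e}$ with $e$ meeting $\mathcal V_z$. With the Euclidean norm $|\zeta|$, define
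\[
r_z(j)=\max\{\langle j,\zeta\rangle:\zeta\in\mathcal A_z,\ |\zeta|\le1\}.
\]

\begin{lemma}\label{lem:loc}
Let $z$ be an interior vertex that is joined to at most one corner. For every $\varepsilon>0$ there is a $C_\varepsilon$, depending only on $\varepsilon$ and the shape regularity, such that
\[
\sum_{F\ni z}|j_F|^2\le\varepsilon\sum_{F\in\mathcal F_z}|j_F|^2+C_\varepsilon r_z(j)^2 .
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:loc}}

Suppose that the estimate fails for some $\varepsilon$. Then there is a sequence of grids, vertices $z$ and arrays $j$ with
\[
\sum_{F\in\mathcal F_z}|j_F|^2=1,\qquad\sum_{F\ni z}|j_F|^2\ge\varepsilon,\qquad r_z(j)\to0 .
\]
Normalize so that $z=0$ and $h_z=1$. Only simplices that meet $\mathcal V_z$ will be considered, and their number is bounded. We pass to a subsequence along which their combinatorial structure is fixed, together with the sets of boundary simplices, ridges, corners, and edges with $g_e=0$. We may also assume that the vertices, $g$, $H$ and $j$ converge.

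From now on all objects refer to the limit, and ridges and corners are the simplices so labelled along the sequence. The limit tetrahedra are nondegenerate and have disjoint interiors. Identity \eqref{eq:aff} persists for $g$ and $H$. Since $|\hat g_{e,F}|\lesssim|g_{e,F}|$ along the sequence, \eqref{eq:cot} shows that
\begin{equation}\label{eq:deg}
g_e\ne0\ \text{ and }\ g_{e,F_i}=0\quad\Longrightarrow\quad\theta_i+\theta_{i+1}=\pi .
\end{equation}

If a sequence of matrices converges to a matrix of full row rank, then every null vector of the limit is a limit of null vectors. We use this as follows. Select some entries of the arrays in $\mathcal A_z$ and set the others to zero. If the equations that constrain the selected entries are linearly independent in the limit, then $\langle j,\zeta\rangle=0$ for each of their solutions $\zeta$.

Call a face \emph{active} if it is interior and $j_F\ne0$. Call an edge active if it lies in an active face. Some face at $z$ is active, and we derive a contradiction in six steps.

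\smallskip
\emph{Step 1: a single edge.} Select the entries $c_{F,e}$ of one edge $e$. They are constrained only by \eqref{eq:mid}, or not at all if $g_e=0$. Hence
\[
j_F=\mu_eg_{e,F}\qquad\text{for all interior }F\supset e,
\]
with a number $\mu_e$. If $e$ is active, then $\mu_e\ne0$ and $g_e\ne0$. In particular $n$ is even if $e$ is interior. By \eqref{eq:deg},
\begin{equation}\label{eq:inact}
\theta_i+\theta_{i+1}=\pi\quad\text{if $e$ is active and the interior face $F_i$ is inactive}.
\end{equation}
Put $A_{e,y}=\mu_eH_{e,y}$. For interior $e=[a,b]$, \eqref{eq:aff} gives $\sum_{F\supset e}j_F=A_{e,a}+A_{e,b}$.

Let $e=[a,b]$ be active and interior. If two nonconsecutive faces at $e$ are inactive, then \eqref{eq:inact} forces $n=4$. Thus for $n\ge6$ at most two faces are inactive, and they are consecutive. For $n=4$, Lemma \ref{lem:4}(ii) shows that either all four faces are active, or exactly two are, and these are coplanar. In the latter case we call $e$ a \emph{seam}. If its active faces are $[a,b,x]$ and $[a,b,x']$, we define $m(a,b)$ by $a+m(a,b)(b-a)\in[x,x']$. Then $m(a,b)+m(b,a)=1$ and
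\begin{equation}\label{eq:seam}
A_{e,a}=(1-m(a,b))G,\qquad A_{e,b}=m(a,b)G,\qquad G\ne0 .
\end{equation}

Say that an active face is \emph{isolated at its edge} $e$ if both neighbouring faces around $e$ are inactive. Then
\begin{equation}\label{eq:iso}
\text{$e$ is a seam or a ridge.}
\end{equation}
For interior edges this was just shown. A boundary edge that is not a ridge has total angle $\pi$. If $n=2$, it has $g_e=0$ and is inactive. If $n\ge3$, one of the two neighbouring faces is interior, and it is active by \eqref{eq:inact}.

\smallskip
\emph{Step 2: a single vertex.} For $y\in\mathcal V_z$, form the graph whose nodes are the active edges at $y$ and whose arcs are the active faces at $y$. Let $\mathcal C$ be a connected component. Select $c_{F,y}$ for its arcs and $w_{e,y}$ for its interior nodes. Satisfy \eqref{eq:mid} along the whole sequence by taking $c_{F,e}=(H_{e,y}\cdot w_{e,y})g_{e,F}$. In the limit,
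\[
\langle j,\zeta\rangle=\sum_{F}j_F\cdot c_{F,y}+\sum_{e=[y,y']}(2A_{e,y}+A_{e,y'})\cdot w_{e,y},
\]
and the remaining equations \eqref{eq:end}, multiplied by $\mu_e$, read
\[
\sum_{F\supset e}j_F\cdot c_{F,y}-A_{e,y'}\cdot w_{e,y}=0,\qquad e=[y,y']\in\mathcal C .
\]
A dependency $(\eta_e)$ of these equations has $\eta_e+\eta_{e'}=0$ along arcs and $\eta_eA_{e,y'}=0$. So the equations are independent if $\mathcal C$ contains a triangle or a node with $A_{e,y'}\ne0$. In either case $\langle j,\cdot\rangle$ is a linear combination of them. Its coefficients $\rho_e$ satisfy
\begin{equation}\label{eq:rho}
\rho_e+\rho_{e'}=1\ \text{ along arcs},\qquad 2A_{e,y}+(1+\rho_e)A_{e,y'}=0\ \text{ at interior nodes}.
\end{equation}
If $\mathcal C$ contains a triangle, then all $\rho_e$ equal $1/2$, and therefore
\begin{equation}\label{eq:43}
4A_{e,y}+3A_{e,y'}=0 .
\end{equation}

\smallskip
\emph{Step 3: seams propagate.} Let $[a,b]$ be a seam with $a\in\mathcal V_z$ and $m(a,b)\ne0$, and let $[a,b,x]$ be active. We claim that $[a,x]$ is either a ridge, or a seam with $m(a,x)\ne0$ and
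\begin{equation}\label{eq:mm}
\frac2{m(a,b)}+\frac2{m(a,x)}=1 .
\end{equation}
Let $[a,b,x']$ be the other active face, and let $[a,b,p]$ be one of the two inactive faces. If $[a,p]$ were active, \eqref{eq:inact} would make $a,p,x,x'$ coplanar. Since $p$ is not in the plane of the active faces, $a,x,x'$ would be collinear, which means $m(a,b)=0$. Hence $[a,p]$ is inactive, and so is $[a,x,p]$. Thus $[a,b,x]$ is isolated at $[a,x]$, and \eqref{eq:iso} applies.

By \eqref{eq:seam}, the relations \eqref{eq:rho} hold on the component of $[a,b]$ at $a$. At a seam the second relation reads $(1-\rho_e)m=2$. Together with the first, this gives \eqref{eq:mm}.

\smallskip
\emph{Step 4: seams near $z$.} We first show that
\begin{equation}\label{eq:m0}
m(z,y)=0\qquad\text{for every seam }[z,y].
\end{equation}
No ridge contains $z$. So if \eqref{eq:m0} fails, Step 3 produces a closed cycle of seams $[z,y_i]$. The active faces between them lie in one plane and do not overlap. The numbers $m_i=m(z,y_i)$ satisfy $2/m_i+2/m_{i+1}=1$, and $m_iy_i\in[y_{i-1},y_{i+1}]$ because $z=0$.

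If all $m_i$ are positive, then all exceed $2$. This is impossible when $|y_i|$ is maximal. If some $m_i$ is negative, then $m_{i+1}>0$ and $m_{i+2}=m_i$, so the cycle has even length, at least four. The angles at $z$ of the two active faces at $[z,y_i]$ add up to more than $\pi$, and the same holds at $[z,y_{i+2}]$. This is impossible as well, and \eqref{eq:m0} follows.

Next,
\begin{equation}\label{eq:opp}
\text{if $[z,a,b]$ is active, then $[a,b]$ is not a seam.}
\end{equation}
Indeed, suppose it is. If $m(a,b)\ne0$, then $[a,z]$ is a seam by Step 3, and $m(a,z)=1$ by \eqref{eq:m0}. So $m(a,b)=-2$ by \eqref{eq:mm}. Thus both $m(a,b)$ and $m(b,a)$ lie in $\{0,-2\}$, although their sum is $1$.

\smallskip
\emph{Step 5: if $e=[z,y]$ is active and has four tetrahedra, then $y$ is a corner.} Suppose first that $e$ is a seam, with active faces $[z,y,x]$ and $[z,y,x']$. Then $m(y,z)=1$. By Step 3 and \eqref{eq:opp}, both $[y,x]$ and $[y,x']$ are ridges. They are not collinear, so $y$ is a corner.

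Suppose now that all four faces $[z,y,x_i]$ are active, and that $y$ is not a corner. Let $a$ be either end of $e$. If no face $[a,x_i,x_{i+1}]$ is active, then each $[a,x_i]$ is a seam or a ridge by \eqref{eq:iso}. For $a=z$ they are seams, so $z$ is joined to four corners. For $a=y$ they are ridges by \eqref{eq:opp}, so $y$ is a corner. Both conclusions are excluded.

Hence $e$ lies in a triangle of the graph at each of its ends. By \eqref{eq:43},
\[
4A_{e,z}+3A_{e,y}=0=3A_{e,z}+4A_{e,y}.
\]
So $A_{e,z}=A_{e,y}=0$, which contradicts Lemma \ref{lem:4}(i).

\smallskip
\emph{Step 6: counting.} The tetrahedra at $z$ cut a small sphere about $z$ into geodesic triangles, whose angles are the dihedral angles. The edges at $z$ are the vertices of this triangulation. Let $M$ be the union of the triangles with three active vertices. Let $t_e$ be the number of triangles of $M$ at the active vertex $e$.

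If $e$ has $n\ge6$, then by Step 1 at most two of its neighbours are inactive, and they are consecutive. So either $e$ is interior to $M$ and $t_e\ge6$, or the triangles of $M$ at $e$ form a single fan with $t_e\ge n-3\ge3$. By \eqref{eq:inact}, the angle of that fan is at most $\pi$.

By Step 5, at most one active $e$ has $n=4$. If its four faces are active, it is interior to $M$ and $t_e=4$. If it is a seam $[z,y]$ with active face $[z,y,x]$, then $[z,x]$ is not a seam. By \eqref{eq:iso}, one of the two neighbours of $e$ outside the plane of the seam is then active. So either $e$ is interior to $M$ with $t_e=4$, or it has a fan of angle $\pi$ with $t_e=2$.

Thus $M$ is a nonempty compact surface whose boundary angles are at most $\pi$. The Gauss--Bonnet theorem gives $\chi(M)>0$. Euler's formula, however, gives
\[
6\chi(M)=\sum_{e\notin\partial M}(6-t_e)+\sum_{e\in\partial M}(3-t_e)\le2 .
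\]
This contradiction proves Lemma \ref{lem:loc}.\qed

\subsection{Proofs of Lemma \ref{lem:flux} and Theorem \ref{thm:five}}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
If $F$ is flat, then $g_{e,F}=0$ for one of its edges. The entry $c_{F,e}$ is then unconstrained, so $|j_F|\le r_z(j)$ for each vertex $z$ of $F$. By (M), every other interior face is covered by Lemma \ref{lem:loc}. We multiply these estimates by $h_z^{-1}$ and add them. The sets $\mathcal F_z$ have bounded overlap and comparable local mesh sizes. For a small fixed $\varepsilon$ we can therefore absorb the first term on the right, and
\[
\sum_Fh_F^{-1}|j_F|^2\lesssim R^2:=\sum_zh_z^{-1}r_z(j)^2 .
\]
Let $\zeta_z$ attain $r_z(j)$, and put $\zeta=\sum_zh_z^{-1}r_z(j)\zeta_z$. This array is admissible, $\langle j,\zeta\rangle=R^2$, and $\|\zeta\|_h\lesssim R$. By duality, any values $\Phi_F\cdot\nn_F$ are attained by an admissible array with $\|\zeta\|_h^2\lesssim\sum_Fh_F|\Phi_F\cdot\nn_F|^2$. Take $\Phi_F\cdot\nn_F=21\phi_F/|F|$.
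\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Put $E_z=h_z^s|\varphi|_{1+s,\omega_z}$. The Bramble--Hilbert lemma \cite{DS} gives $p_z\in P_k^3$ with
\[
h_z^{-1}\|\varphi-p_z\|_{0,\omega_z}+|\varphi-p_z|_{1,\omega_z}\lesssim E_z .
\]
We may assume that $p_z$ is divergence-free and vanishes on the boundary faces that contain $z$. Indeed, after scaling, its divergence and its restrictions to the planes of those faces are $O(E_z)$. Its distance to the kernel of this finite-dimensional map is therefore $O(E_z)$. The constant is uniform, since $\Omega$ provides only finitely many directions of planes.

Define $v_1\in V_h^k$ by taking the coefficient with index $\beta$ from $p_z$, where $z$ is a vertex with maximal $\beta_z$. Since $k\ge5$, this vertex is unique when $\beta_z\ge k-2$. So all edge coefficients of $\dv v_1$ vanish, except perhaps those with inner indices.

For each inner index $\alpha$ on an edge $[a,b]$, apply Lemma \ref{lem:edge}(ii) to the coefficients of $v_1-p_a$, and redefine the coefficients with indices $\alpha+x_i$ accordingly. The result $v_2$ lies in $W_h^k$, and
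\[
h_T^{-1}\|\varphi-v_2\|_{0,T}+|\varphi-v_2|_{1,T}\lesssim\sum_{z\in T}E_z .
\]
The trace inequality gives $\sum_Fh_F^{-3}\phi_F(\varphi-v_2)^2\lesssim\sum_zE_z^2$. Let $v_3\in W_h^k$ have the fluxes of $\varphi-v_2$. For $k=5$ it comes from Lemma \ref{lem:flux}. For $k\ge6$ it is a combination of the fields $(\lambda_a\lambda_b\lambda_x)^2\nn_F$, $F=[a,b,x]$, and obeys the same bound.

On each $T$, the function $\dv(v_2+v_3)=\dv(v_2+v_3-\varphi)$ has mean zero and vanishes on the edges. Subtracting its images under the maps $S_T$ of Lemma \ref{lem:cell} gives $v$. Lemma \ref{lem:cea} then yields \eqref{eq:rate}.
\end{proof}

\section{Discretizations of degree four on uniformly refined grids}\label{sec:four}

Let $\mathcal G$ be any tetrahedral grid of $\Omega$; its simplices are called \emph{coarse}. Number the vertices of each $K\in\mathcal G$ as $p_0,\dots,p_3$ in any order, with indices modulo $4$. For an integer $N\ge1$ put $\delta_i=(p_{i+1}-p_i)/N$. Let $\xi_0,\dots,\xi_3$ be $N$ times the barycentric coordinates of $K$.

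The \emph{uniform refinement} $\mathcal G_N$ has the points with integer $\xi_i$ as vertices. Its tetrahedra in $K$ are spanned by the closed paths that use each step $\delta_i$ once. For $N=2^l$ this is the usual red refinement \cite{Bey}. In this section $h=1/N$, and constants may depend on $\mathcal G$.

An affine map sends the $\delta_i$ to $h$ times the vectors of
\[
\Delta=\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
\]
We call the image the \emph{symmetric model}. The edges parallel to a $\delta_i$ are \emph{short}, and they have dihedral angles $\pi/3$ in the model. The other edges are \emph{long}, and they have dihedral angles $\pi/2$. Every face has two short edges and one long edge. The Freudenthal grid of a cube is an affine image of a part of the same tessellation, so all its interior faces are flat.

\subsection{Stability for $k\ge4$}

\begin{theorem}\label{thm:four}
Let $k\ge4$. On $\mathcal G_N$, every $q\in\dv V_h^k$ equals $\dv v$ for some $v\in V_h^k$ with $\|v\|_1\le C\|q\|_0$, where $C$ is independent of $N$. Hence
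\[
\inf_{v\in Z_h^k}\|\varphi-v\|_1\lesssim\inf_{v\in V_h^k}\|\varphi-v\|_1\qquad\text{for all }\varphi\in Z,
\]
and \eqref{eq:rate} holds. Condition \textup{(M)} is not needed.
\end{theorem}

One lemma is needed for the proof. For quartic fields, let $c_{F,y}$ be the normal part of the coefficient of type $(2,1,1)$ on the interior face $F$, with the entry $2$ at $y$. The contributions of these coefficients to the fluxes and to \eqref{eq:alt} are multiples of the functionals
\begin{equation}\label{eq:fun}
\nn_F\cdot\sum_{y\in F}c_{F,y},\qquad\qquad h\sum_{F\supset e}\hat g_{e,F}\cdot c_{F,y}\quad(y\in e,\ \hat g_e\ne0).
\end{equation}
For a coarse vertex $p$ with coarse hat function $\Lambda_p$, put $\pi_p=N(1-\Lambda_p)$. This function counts the layers of fine tetrahedra around $p$.

\begin{lemma}\label{lem:quart}
There is an integer $L$, independent of $N$, with the following property. Let $U_p=\{\pi_p<L\}$ and $U=\bigcup_pU_p$. For each functional in \eqref{eq:fun} whose face or edge is not contained in $U$, there is a bounded array $c$ on which this functional is $1$ and all the others vanish. The array is supported within $L$ layers of that face or edge.
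\end{lemma}

\begin{proof}
The transposed homogeneous system is
\begin{equation}\label{eq:dual4}
j_F=\nu_{e,y}\,\hat g_{e,F}+\nu_{e',y}\,\hat g_{e',F}
\end{equation}
for all interior faces $F$ and all $y\in F$. Here $e,e'$ are the edges of $F$ at $y$, and $\nu_{e,y}=0$ by convention if $\hat g_e=0$. It suffices to show that each unknown away from the coarse vertices vanishes as a consequence of the equations within a bounded number of layers. The unknown is then a linear combination of those equations, and the coefficients form the required array. The bounds are uniform, because the patches involved have finitely many shapes up to translation and dilation.

Call an edge \emph{null} if both its numbers $\nu$ vanish. The three equations \eqref{eq:dual4} of one face give the following rule. Suppose that each of two edges of $F$ is null or has $\hat g_{\cdot,F}=0$. Then $j_F=0$, and the third edge $e$ is null provided $\hat g_{e,F}\ne0$. On a face in $K$ that does not lie in $\partial K$, the weight is zero for the long edge and nonzero for the short ones, unless they are odd and hence null. So if one short edge of such a face is null, the other is null too. We treat the edges in four groups.

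(a) \emph{Short edges not in $\partial K$.} By cyclic symmetry, consider $e=[x,x+\delta_0]$, where $\xi_0,\xi_2,\xi_3\ge1$ at $x$. The path $\delta_0,\delta_3,\delta_2,\delta_1$ from $x$ spans a tetrahedron $T\subset K$ that has no face in $\partial K$. Number its vertices $0,1,2,3$ along the path, and choose the alternating signs so that $T$ counts positively at each of its edges.

In the model, \eqref{eq:cot} shows that each short edge has, on each of its two faces in $T$, the same multiple of the outward normal as its weight. Let $J_i$ be the corresponding scalar value of $j$ on $[i-1,i,i+1]$. Let $\nu_{i,l}$ belong to the end $i$ of $[i,l]$. Then \eqref{eq:dual4} reads
\[
J_i=\nu_{i-1,i}=\nu_{i+1,i}=\nu_{i,i-1}+\nu_{i,i+1}.
\]
Hence $J_i=J_{i-1}+J_{i+1}$. The adjacency matrix of a cycle of length four has the eigenvalues $0$ and $\pm2$. So $J=0$, and $e$ is null.

(b) \emph{Short edges in $\partial K$ but not on a coarse edge.} By symmetry, let $e=[x,x+\delta_0]$, with $\xi_2=0$ and $\xi_0,\xi_3\ge1$ at $x$. If $\xi_0\ge2$, the face $[x,x+\delta_0,x+\delta_0+\delta_1]$ contains an edge of type (a). If $\xi_1\ge1$, so does the face $[x-\delta_2,x,x+\delta_0]$. In both cases $e$ is null by the rule. In the remaining case $x$ is adjacent to a coarse vertex.

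(c) \emph{Long edges not on a coarse edge.} Such an edge $e$ has $\hat g_e=0$, unless it lies in a coarse face shared with some $K'$. If it is short in $K'$, then (b) applies. Otherwise it has four tetrahedra. If $\hat g_e\ne0$, then by Lemma \ref{lem:4}(ii) both adjacent triangles in the coarse face have nonzero weight. One of these two triangles has no edge on a coarse edge. Its other two edges are of type (b), so $e$ is null.

(d) \emph{The remaining unknowns.} A face that contains no coarse vertex has at most one edge on a coarse edge. The rule now shows that $j$ vanishes, and that the edges on coarse edges are null, except within a bounded number of layers of the coarse vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We may assume that $N$ is large. First let $q$ have mean zero on every tetrahedron, and let it agree on each $\omega_z$ with the divergence of some field in $V_h^k$. We construct $Rq\in V_h^k$ with the following properties:
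\begin{itemize}
\item $\|Rq\|_1\lesssim\|q\|_0$, and $Rq$ is supported within a bounded number of layers of the support of $q$;
\item on every tetrahedron outside $U$, $\dv Rq=q$ and $Rq$ has zero fluxes.
\end{itemize}

Put $\kappa=\max(3,k-2)$. The coefficients $d_{T,\alpha}$ with $\alpha_z\ge\kappa$ depend only on the $v_\beta$ with $\beta_z\ge\kappa$, and these sets of indices are disjoint for different $z$. We match the corresponding coefficients of $q$ by the solution of least norm at each vertex. It exists by hypothesis, and it is bounded since there are finitely many patch shapes.

At the other edge indices, \eqref{eq:alt} shows that the alternating sums of the residual vanish wherever $\hat g_e=0$. If $k=4$, we use Lemma \ref{lem:quart} to remove the remaining alternating sums and all fluxes outside $U$. Lemma \ref{lem:edge}(i) then removes the edge coefficients there. If $k\ge5$, the other edge indices are inner, so each alternating sum is removed by its own coefficients $v_{\alpha+x_i}$. We apply Lemma \ref{lem:edge}(i), and cancel the fluxes outside $U$ by the fields in $W_h^4$ that Lemmas \ref{lem:quart} and \ref{lem:edge}(i) provide. In both cases Lemma \ref{lem:cell} completes the construction of $Rq$.

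Now let $q\in\dv V_h^k$. The pair of cubic velocities and piecewise constant pressures is stable \cite{BR}, so we may assume that $q$ has mean zero on every tetrahedron. Then $q'=q-\dv Rq$ is supported in $\overline U$, has mean zero on each $U_p$, and equals $\dv v'$ for some $v'\in V_h^k$.

Fix $p$, and fix an integer $L'$ that is large but independent of $N$. Let $v''$ keep the coefficients of $v'$ whose carriers lie in $\{\pi_p\le L'\}$, and let its other coefficients be zero. Then
\[
\dv v''=q'1_{U_p}+q'',
\]
where $q''$ has mean zero and is supported in the layer $\{L'\le\pi_p\le L'+1\}$. This layer is connected through faces. After adding cubic face bubbles to $v''$, we may assume that $q''$ has mean zero on every tetrahedron. The field $Rq''$ vanishes on $U$, so $\dv Rq''=q''$ everywhere.

Thus $q'1_{U_p}$ is the divergence of a field in $V_h^k$ supported in a fixed number of layers around $p$. Up to dilation, that part of the grid does not depend on $N$. Hence there is such a field of norm $\lesssim\|q'\|_0$, and the first assertion follows. To obtain the second, correct the divergence of a best approximation from $V_h^k$.
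\end{proof}

\subsection{Failure for $k=3$}

The computations in \cite{FMS} indicate that cubic fields are unstable on Freudenthal grids. They also lose accuracy.

\begin{theorem}\label{thm:three}
For every $\mathcal G$ there is a divergence-free $\varphi\in C_0^\infty(\Omega)^3$ such that, on $\mathcal G_N$ with $N$ large,
$\inf_{v\in Z_h^3}\|\varphi-v\|_1\gtrsim h^2$.
\end{theorem}

\begin{proof}
We work in the symmetric model of one coarse tetrahedron; the Piola transform preserves the assertion. For a cubic field $v$, let $v_F$ be its coefficient of type $(1,1,1)$ on $F$. Let $e$ be a short edge with direction $\delta\in\Delta$ and midpoint $o_e$. Its six faces $F^\pm_{\delta'}$ have the third vertices $o_e\pm h(\delta/2+\delta')$, where $\delta'\in\Delta\setminus\{\delta\}$. By \eqref{eq:cot}, their weights are a common multiple of $\delta\times\delta'$. By \eqref{eq:aff}, $\hat H=0$. So \eqref{eq:alt} shows that
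\[
\rho_e(v):=\sum_{\delta'\ne\delta}(\delta\times\delta')\cdot\bigl(v_{F^+_{\delta'}}+v_{F^-_{\delta'}}\bigr)=0\qquad\text{if }\dv v=0 .
\]

Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in a small ball. The face $F=[x,x+h\delta,x+h\delta+h\delta']$ enters $\sum_e\chi(o_e)\rho_e(w)$ through its two short edges, with opposite signs. Its contribution is
\[
\bigl(-\tfrac h2(\delta+\delta')\cdot\nabla\chi(x)+O(h^2)\bigr)\,(\delta\times\delta')\cdot w_F .
\]
Pair $F$ with the face $F'$ obtained by exchanging $\delta$ and $\delta'$. The pair contributes $O(h|w_F-w_{F'}|+h^2|w_F|)$. By scaling,
\begin{equation}\label{eq:sum}
\Bigl|\sum_e\chi(o_e)\rho_e(w)\Bigr|\lesssim h^{-1}\|w\|_1\qquad\text{for all }w\in V_h^3 .
\end{equation}

By cutting off a vector potential, choose $\varphi$ equal, near the ball, to the divergence-free field
\[
Q(X,Y,Z)=\bigl(YZ(Y^2-Z^2),\ ZX(Z^2-X^2),\ XY(X^2-Y^2)\bigr).
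\]
Define $I\varphi\in V_h^3$ by taking the coefficient with index $\beta$ from the cubic Taylor polynomial of $\varphi$ at $\frac13\sum_y\beta_yy$. Then $\|\varphi-I\varphi\|_1\lesssim h^3$.

We compute $\rho_e(I\varphi)$ in the ball. The Taylor cubic at $o_e$ is divergence-free and contributes nothing, so we may take $o_e=0$. Let $\mathcal Q$ be the symmetric quadrilinear form of $Q$, and put $\eta=\delta/2+\delta'$. The coefficient of type $(1,1,1)$ of a cubic is its polar form evaluated at the three vertices. This gives
\[
(I\varphi)_{F^\pm_{\delta'}}=h^4\Bigl(\tfrac1{27}\mathcal Q(\eta,\eta,\eta,\eta)-\tfrac5{18}\mathcal Q(\delta,\delta,\eta,\eta)\Bigr).
\]
For $\delta=(1,1,1)$ and $\delta'=(1,-1,-1)$ we have
\[
(\delta\times\delta')\cdot Q(\eta+s\delta)=6+4s-24s^2-16s^3 .
\]
So each of the two faces contributes $(\frac6{27}+\frac5{18}\cdot4)h^4=\frac43h^4$. The rotations that preserve $\Delta$ commute with $Q$ and act transitively on the pairs $(\delta,\delta')$. Hence $\rho_e(I\varphi)=8h^4$ for every short edge in the ball.

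For $v\in Z_h^3$, \eqref{eq:sum} with $w=I\varphi-v$ now gives $h\lesssim h^{-1}\|I\varphi-v\|_1$. The assertion follows.
\end{proof}

\section{Vertex patch decompositions and multilevel methods}\label{sec:mg}

We return to general shape-regular grids. In this section we assume that
\begin{equation}\label{eq:hyp}
k\ge6,\qquad\text{or}\qquad k=5\text{ and all interior faces are flat.}
\end{equation}
Then each interior face $F=[a,b,x]$ carries a field $b_F\in W_h^k$ that is supported on its two tetrahedra, has flux $1$ through $F$ and no other flux, and satisfies $|b_F|_1^2\lesssim h_F^{-3}$. For $k\ge6$, take a multiple of $(\lambda_a\lambda_b\lambda_x)^2\nn_F$. If $F$ is flat at $[a,b]$, take a multiple of $\lambda_a^2\lambda_b^2\lambda_x\,t$, where $t$ is orthogonal to $b-a$ and parallel to the common plane of the two neighbouring faces.

Let $Z_{h,z}^k$ consist of the fields in $Z_h^k$ that are supported in $\omega_z$. On Freudenthal grids, the next theorem gives the decomposition conjectured in \cite{FMS} for all $k\ge5$.

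\begin{theorem}\label{thm:patch}
Assume \eqref{eq:hyp}. For every $u\in X_h^k$ there are $v_z\in Z_{h,z}^k$ with
\[
\nabla\times u=\sum_zv_z,\qquad\sum_z|v_z|_1^2\lesssim\|\hh^{-2}u\|_0^2 .
\]
By \textup{(N)}, every $v\in Z_h^k$ therefore has such a decomposition with
$\sum_z|v_z|_1^2\lesssim(\min_Th_T)^{-4}\|v\|_*^2$.
\end{theorem}

\begin{proof}
Put $v=\nabla\times u$. We first split $v$ within $W_h^k$. For each $z$, keep the coefficients of $v$ with $\beta_z\ge k-2$, and set the others to zero. Then apply Lemma \ref{lem:edge}(ii) at the inner indices with $\alpha_z=k-3$. This gives a field in $W_h^k$ supported in $\omega_z$.

Subtract all these fields from $v$. The remainder lies in $W_h^k$ and has no coefficient with an entry $\ge k-2$. For each edge $e$, group its coefficients with carrier $e$ together with those with indices $\alpha+x_i$, where $\alpha$ is inner on $e$. Each such group defines a field in $W_h^k$, and so does each remaining single coefficient. Assign a group to an end of its edge, and a single coefficient to a vertex of its carrier. We obtain $v=\sum_z\tilde v_z$, where $\tilde v_z\in W_h^k$ is supported in $\omega_z$ and $\|\tilde v_z\|_0\lesssim\|v\|_{0,\omega_z}$.

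Let $u_e$ be the integral of $u$ along the oriented edge $e$. By Stokes' theorem, $\phi_F(v)=\sum_{e\subset F}\iota_{F,e}u_e$, where $\iota_{F,e}=\pm1$ are the incidence numbers. For interior $e$, the field $b_e=\sum_{F\supset e}\iota_{F,e}b_F$ has zero net flux out of every tetrahedron. Assign each interior edge to one of its ends $z(e)$, and put
\[
v_z'=\tilde v_z-\sum_{F\ni z}\phi_F(\tilde v_z)\,b_F+\sum_{z(e)=z}u_eb_e .
\]
These fields lie in $W_h^k$, are supported in $\omega_z$, and add up to $v$. Their divergences have mean zero on every tetrahedron. Define $v_z=v_z'-\sum_TS_T\dv v_z'$. The maps $S_T$ are linear and $\dv v=0$, so the sum is still $v$. The bound follows by scaling.
\end{proof}

Now take nested quasi-uniform grids of sizes $h_l\simeq2^{-l}$, $0\le l\le J$, each of which satisfies \eqref{eq:hyp}. The corresponding spaces $Z_l$ are nested. Their patch subspaces are denoted by $Z_{l,z}$.

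\begin{theorem}\label{thm:mg}
Every $v\in Z_J$ is a sum of fields $v_{l,z}\in Z_{l,z}$ with $\sum_{l,z}|v_{l,z}|_1^2\lesssim|v|_1^2$, uniformly in $J$. For the form $(\nabla\cdot\,,\nabla\cdot\,)$ on $Z_J$, the additive multilevel preconditioner with these subspaces has bounded condition number, and the V-cycle with one multiplicative sweep over the vertex patches converges uniformly in $J$.
\end{theorem}

\begin{proof}
The norm $\|\cdot\|_*$ is a Hilbert norm. Let $Q_l$ be the corresponding orthogonal projection onto $Z_l$, and let $Q_{-1}=0$. We claim that
\begin{equation}\label{eq:jack}
\|(1-Q_l)\nabla\times\psi\|_*\lesssim h_l^3\|\psi\|_3\qquad\text{for }\psi\in H^3_0(\Omega)^3 .
\end{equation}
Let $v_l\in Z_l$ be the field given by Theorem \ref{thm:five} for $\nabla\times\psi$ with $s=1$. Let $\Pi\psi$ be the N\'ed\'elec interpolant. The field $\nabla\times\Pi\psi-v_l$ is divergence-free, has zero fluxes, and has $L^2$ norm $\lesssim h_l^2\|\psi\|_3$. The polynomial sequences with boundary conditions are exact \cite{AFW}. Using this first on each face and then on each tetrahedron, we write this field as the curl of a N\'ed\'elec function of norm $\lesssim h_l^3\|\psi\|_3$. Since also $\|\psi-\Pi\psi\|_0\lesssim h_l^3\|\psi\|_3$, \eqref{eq:jack} follows.

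By \cite{CM}, $v=\nabla\times u$ with $u\in H^2_0(\Omega)^3$ and $\|u\|_2\lesssim|v|_1$. By \eqref{eq:jack},
\[
\|(1-Q_l)v\|_*\lesssim K(h_l^3,u):=\inf_{\psi\in H^3_0(\Omega)^3}\bigl(\|u-\psi\|_0+h_l^3\|\psi\|_3\bigr).
\]
On Lipschitz domains, $H^2_0=(L^2,H^3_0)_{2/3,2}$; see \cite[Appendix B]{Mc}. Hence
\[
\sum_{l=0}^Jh_l^{-4}\|(Q_l-Q_{l-1})v\|_*^2\lesssim\|u\|_0^2+\sum_{l=0}^Jh_l^{-4}K(h_l^3,u)^2\lesssim|v|_1^2 .
\]
Applying Theorem \ref{thm:patch} to each $(Q_l-Q_{l-1})v$ gives the decomposition. The spaces $Z_{l,z}$ inherit the strengthened Cauchy--Schwarz inequality of the Lagrange patch spaces. These are the two hypotheses of the theory of subspace corrections \cite{Xu}, which yields the remaining assertions.
\end{proof}

\section{Concluding remarks}\label{sec:con}

Standard edge elements with continuous curl give conforming, nested and optimally convergent schemes for fourth order curl equations. The curl may have degree five on general shape-regular grids that satisfy (M), and degree four on the uniform refinements of any grid. Degree three is not enough. Under \eqref{eq:hyp}, Theorem \ref{thm:mg} supplies a uniformly convergent solver for the Stokes stage of the scheme for (A). The other two stages are the usual Maxwell problems \cite{Zh}.

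By Theorems \ref{thm:five} and \ref{thm:three}, the least degree from which on $Z_h^k$ is optimal on all shape-regular grids satisfying (M) is four or five. We have not decided between the two. Step 1 in the proof of Lemma \ref{lem:loc} relies on the coefficients of type $(2,2,1)$, which quartic fields do not have. Theorem \ref{thm:patch} for $k=5$ on grids with faces that are not flat also remains open. Finally, the constant in Theorem \ref{thm:five} comes from compactness and is not explicit, and we have not examined how any of the constants depend on $k$.

\end{document}
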